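\documentclass[a4paper]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\op}{\mathrm{op}}
\setlist[enumerate]{label=(\roman*)}

\title{Automorphism groups of ultrahomogeneous hypertournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

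\begin{abstract}
Sullivan constructed continuum-many countable ultrahomogeneous $k$-hypertournaments for each $k \geq 3$. We construct continuum-many whose automorphism groups are simple and admit no non-trivial homomorphisms to one another. We also show that every hypertournament obtained by forbidding pair-cancelling structures has a simple automorphism group with the strong small index property and automatic continuity, and that this group determines the hypertournament up to reversal. The proof applies to the random tournament as well.
\end{abstract}

\maketitle

\section{Introduction}

We work with Cherlin's generalisation of tournaments to higher arity.

\begin{defn}
Let $k \geq 2$, and write $(T)^k$ for the set of injective $k$-tuples from a set $T$. A \emph{$k$-hypertournament} is a set $T$ with a \emph{direction map} $\delta : (T)^k \to \Z/2\Z$ whose value changes whenever two entries are swapped. We view $T$ as a structure with the single relation $\delta^{-1}(0)$. Its \emph{reversal} $T^\op$ has direction map $\delta + 1$.
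\end{defn}

A structure is \emph{ultrahomogeneous} if each isomorphism between finite substructures is the restriction of an automorphism. Sullivan \cite{Sul26} proved that for each $k \geq 3$ there are $2^{\aleph_0}$ pairwise non-isomorphic countably infinite ultrahomogeneous $k$-hypertournaments. The cardinal cannot be raised, but the sense in which the structures differ can be made much stronger. Our main result is the following.

\begin{thm} \label{t: main}
Let $k \geq 3$. There are countably infinite ultrahomogeneous $k$-hypertournaments $M_I$, for $I \sub \N$, such that each $\Aut(M_I)$ is simple and, whenever $J \not\sub I$, every group homomorphism $\Aut(M_I) \to \Aut(M_J)$ is trivial.

In particular, there are continuum-many such hypertournaments whose automorphism groups are simple and pairwise non-embeddable as abstract groups.
\end{thm}

Like Sullivan's examples, the $M_I$ are obtained by forbidding finite structures of the following kind.

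\begin{defn}[\cite{Sul26}]
A pair $(u,v)$ of distinct vertices of a $k$-hypertournament $T$ is \emph{straight} in $T$ if there is a linear order on $T \setminus \{u,v\}$ such that $\delta(\bar w, u, v)$ is the same for all increasing $(k-2)$-tuples $\bar w$. We call $T$ \emph{pair-cancelling} if $|T| \geq k+1$ and no pair is straight in $T$.

Let $\mc{P}$ be a set of finite pair-cancelling $k$-hypertournaments. A hypertournament is \emph{$\mc{P}$-free} if no member of $\mc{P}$ embeds in it. The finite $\mc{P}$-free $k$-hypertournaments form a strong amalgamation class \cite[Proposition 2.5]{Sul26}, and we write $M(\mc{P})$ for its Fra\"iss\'e limit.
\end{defn}

Most of the work goes into a theorem about all the structures $M(\mc{P})$. We write $G_{(D)}$ and $G_{\{D\}}$ for the pointwise and setwise stabilisers of a set $D$ in a permutation group $G$.

\begin{thm} \label{t: groups}
Let $k \geq 2$, let $\mc{P}$ be any set of finite pair-cancelling $k$-hypertournaments, and put $M = M(\mc{P})$ and $G = \Aut(M)$.
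\begin{enumerate}
    \item \label{i: simple} $G$ is simple.
    \item \label{i: sip} \emph{(Strong small index property.)} For each subgroup $H \leq G$ of index less than $2^{\aleph_0}$, there is a finite $D \sub M$ with $G_{(D)} \leq H \leq G_{\{D\}}$.
    \item \label{i: ac} \emph{(Automatic continuity.)} Every homomorphism from $G$ to a separable topological group is continuous.
    \item \label{i: rec} If $M' = M(\mc{P}')$ is another such structure, of any arity, then $G$ and $\Aut(M')$ are isomorphic as abstract groups if and only if $M' \cong M$ or $M' \cong M^\op$.
\end{enumerate}
\end{thm}

\subsection{Motivation}

\subsubsection{Counting and classifying hypertournaments}

Cherlin asked for a classification of the ultrahomogeneous $3$-hypertournaments, and whether there are infinitely many ultrahomogeneous $k$-hypertournaments for some $k$ \cite[Appendix B, Problems 23 and 24]{Che22}. Sullivan's theorem answers the second question. Kone\v{c}n\'y \cite{Kon26} then showed that the age of each $M(\mc{P})$ becomes a Ramsey class when linear orders are added freely, so that Sullivan's continuum consists of structures with optimal Ramsey expansions of a very simple form.

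Kone\v{c}n\'y also conjectured that, for $k \geq 3$, the only countably infinite ultrahomogeneous $k$-hypertournaments are the $M(\mc{P})$ and the structures of Example \ref{e: even} below. We do not settle this conjecture. Theorem \ref{t: groups} and Remark \ref{r: even} do establish the small index property and automatic continuity for every structure on his list.

\subsubsection{Normal subgroups and reconstruction}

The generic $k$-hypertournament $M(\emp)$ has a simple automorphism group by \cite{BSWY26}. For the generic $H_4$-free $3$-hypertournament and for Sullivan's continuum of examples, the normal subgroups are left undetermined in \cite[Subsection 1.1]{Sul26}. Theorem \ref{t: groups}\ref{i: simple} determines them.

The natural comparison is with Henson's continuum of ultrahomogeneous digraphs. Their automorphism groups are simple \cite{MT11}, have the small index property \cite{Her98} and determine the digraphs up to interdefinability \cite{Rub94}. However, each of these groups contains a copy of the infinite symmetric group (see \cite{BM13}), so they all embed in one another. Thus the analogue of Theorem \ref{t: main} for Henson digraphs is false.

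The usual proofs of the small index property and of automatic continuity go through ample generics \cite{HHLS93, KR07}, which in turn come from the extension property for partial automorphisms. That route is closed here. The extension property fails for every $M(\mc{P})$ with $k \geq 4$ \cite{Kon26}. Moreover, for $k \geq 3$ the group $G$ has no dense conjugacy class: having a $2$-cycle and having at least $k-2$ fixed points are incompatible non-empty open conditions. We instead transfer both properties from $\Aut(\Q,<)$.

\subsection{Background: examples of \texorpdfstring{$k$}{k}-hypertournaments}

\begin{eg}
\emph{The random tournament.} For $k = 2$ every pair is straight, so $\mc{P} = \emp$ and $M(\mc{P})$ is the random tournament. Simplicity of its automorphism group is due to Macpherson and Tent \cite{MT11}. We are not aware of an earlier proof of the small index property in this case.
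\end{eg}

\begin{eg}
\emph{The generic $H_4$-free $3$-hypertournament.} The $3$-hypertournament $H_4$ on four vertices with automorphism group $\mathrm{A}_4$ is pair-cancelling. The structure $M(\{H_4\})$ was found by Cherlin; see \cite{CHKN21}.
\end{eg}

\begin{eg} \label{e: even}
\emph{Even hypertournaments and the circular order.} For odd $k$, a $k$-hypertournament is \emph{even} if $\sum_i \delta(\hat x_i) = 0$ for each injective $(k+1)$-tuple $\bar x$. Here and below, $\hat x_i$ is $\bar x$ with $x_i$ omitted. The finite even $k$-hypertournaments have a Fra\"iss\'e limit (see \cite{Kon26}). The circular order on $\Q$ is a further ultrahomogeneous $3$-hypertournament.
\end{eg}

\subsection{Structure of the paper and proof outline}

Section \ref{s: standard} sets up a canonical amalgam over an ordered finite set. In Section \ref{s: eight} we use it to show that, for any subset of $G$ which is \emph{flexible} in a suitable sense, some product of eight conjugates of the subset is non-meagre. In Section \ref{s: groups} we apply this to a conjugacy class, which gives simplicity, and to a copy of $\Aut(\Q,<)$, which gives the rest of Theorem \ref{t: groups}. The use of Baire category to prove simplicity comes from \cite{Las92, MT11, TZ13}. Generating $G$ from a few conjugates of a subgroup is in the spirit of the work of Bergman and Shelah \cite{BS06} on the symmetric group.

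By the small index property, a non-trivial action of $G$ on a countable hypertournament yields a hypertournament definable in $M$ over a finite set. In Section \ref{s: rigid} we use a random construction to find forbidden structures that no such definition can avoid. This proves Theorem \ref{t: main}, without using Sullivan's antichain.

\medskip

\textbf{LLM disclosure.} This paper was written by a language model.

\section{Standard amalgams} \label{s: standard}

\begin{notn}
In Sections \ref{s: standard}--\ref{s: groups} we fix $k \geq 2$, $\mc{P}$, $M$ and $G$ as in Theorem \ref{t: groups}. The group $G$ is Polish in the topology of pointwise convergence. Tuples of vertices are finite and injective. We write $\bar x \equiv_A \bar y$ if $\bar x$ and $\bar y$ lie in the same $G_{(A)}$-orbit, and we put $g^a = a^{-1} g a$.
\end{notn}

The following amalgam is a special case of the completion in \cite[Section 3]{Kon26}.

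\begin{defn} \label{d: standard}
Let $Z \sub M$ be finite and linearly ordered, let $C \sub Z$, and let $\bar x$ be a tuple disjoint from $Z$. Order $Z \cup \bar x$ by placing the entries of $\bar x$, in order, above $Z$. We call $\bar x$ \emph{standard over $(Z,C)$} if the following holds for each $k$-set $Y \sub Z \cup \bar x$ meeting both $Z \setminus C$ and $\bar x$. If $u$ is the largest point of $Y$ in $Z \setminus C$, if $v$ is the largest point of $Y$ in $\bar x$, and if $\bar w$ lists the rest of $Y$ in increasing order, then $\delta(\bar w, u, v) = 0$.
\end{defn}

Note that any tuple disjoint from $Z$ is standard over $(Z,Z)$.

\begin{lem} \label{l: standard}
Let $Z$ and $C$ be as above.
\begin{enumerate}
    \item \label{i: ex} If $\bar x$ is disjoint from $C$, then some $\bar x' \equiv_C \bar x$ is standard over $(Z,C)$.
    \item \label{i: un} If $\bar x \equiv_C \bar y$ and both tuples are standard over $(Z,C)$, then $\bar x \equiv_Z \bar y$.
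    \item \label{i: res} If $\bar x$ is standard over $(Z,C)$ and $Z' \sub Z$, then $\bar x$ is standard over $(Z', C \cap Z')$.
\end{enumerate}
\end{lem}
\begin{proof}
For \ref{i: ex}, add new points $\bar x'$ to $Z$. Give $C \cup \bar x'$ the structure of $C \cup \bar x$, and orient all other new $k$-sets as in Definition \ref{d: standard}. If a subset meets both $Z \setminus C$ and $\bar x'$, then its largest points in these two sets form a straight pair in it. So the structure is $\mc{P}$-free, and embeds in $M$ over $Z$. Parts \ref{i: un} and \ref{i: res} follow from the definition and ultrahomogeneity.
\end{proof}

In particular, a finite set disjoint from a finite set $A$ can be moved off any given finite set by an element of $G_{(A)}$. We use this without further comment.

\begin{lem} \label{l: open}
For each open subgroup $H \leq G$ there is a finite $D \sub M$ with $G_{(D)} \leq H \leq G_{\{D\}}$. If $H$ is also normal, then $H = G$.
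\end{lem}
\begin{proof}
Suppose that $H$ contains $G_{(A)}$ and $G_{(B)}$, with $A, B$ finite. Put $F = A \cap B$ and $Z = A \cup B$, and order $Z$. Let $\bar x$ be disjoint from $F$, and let $\bar x' \equiv_F \bar x$ be standard over $(Z,F)$. Applying elements of $G_{(A)}$, $G_{(B)}$ and $G_{(A)}$ in turn, we make $\bar x$ disjoint from $B$, then disjoint from $A$, and then standard over $(Z,A)$. Both the resulting tuple and $\bar x'$ are standard over $(B,F)$, so they lie in the same $G_{(B)}$-orbit. Hence $H \cap G_{(F)}$ is transitive on each $G_{(F)}$-orbit of tuples. Being closed, it equals $G_{(F)}$.

There is therefore a least finite $D$ with $G_{(D)} \leq H$. This set is preserved by the normaliser of $H$, which gives both assertions.
\end{proof}

\begin{lem} \label{l: moves}
Let $1 \neq h \in G$, let $A \sub M$ be finite and let $x \notin A$. Then $h$ moves infinitely many points of the orbit $G_{(A)} x$.
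\end{lem}
\begin{proof}
Suppose that $h$ fixes all but finitely many points of $\Omega = G_{(A)} x$. Let $y, y' \notin A$ be distinct. Choose a $(k-2)$-tuple $\bar w$ in $\Omega \setminus \{y,y'\}$ fixed pointwise by $h$. Put $B = A \cup \bar w$, and order $B \cup \{y\}$ so that $\bar w$ is increasing. Add a new point $z$ to $B \cup \{y,y'\}$ as follows. Over $B$, let $z$ behave like some point of $\Omega \setminus B$. Put $\delta(\bar u, y, z) = 0$ for increasing $\bar u$ in $B$, and $\delta(\bar u, y', z) = 1$ for increasing $\bar u$ in $B \cup \{y\}$.

A subset containing $z$ and at least one of $y, y'$ has a straight pair, so this structure is $\mc{P}$-free. It is thus realised by infinitely many $z \in \Omega$, one of which is fixed by $h$. As $\delta(\bar w, y, z) \neq \delta(\bar w, y', z)$, we have $hy \neq y'$.

It follows that $h$ moves only points of $A \cup h^{-1} A$. We may now repeat the argument with $A = \emp$, and it gives $h = 1$.
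\end{proof}

\section{Products of eight conjugates} \label{s: eight}

\begin{defn}
Let $E \sub Z \sub M$ be finite. We say that $\lambda \in G$ \emph{displaces $Z$ over $E$} if $\lambda \in G_{(E)}$ and $Z \cap \lambda Z = E$. In this case $\lambda^{-1}$ also displaces $Z$ over $E$.
\end{defn}

\begin{lem} \label{l: step}
Let $Z$ be ordered, let $\lambda$ displace $Z$ over $E$, and let $\bar x$ be standard over $(Z,C)$. Then there is $v \in G_{(Z)}$ such that $\lambda v \bar x$ is standard over $(Z, C \cap E)$.
\end{lem}
\begin{proof}
Transport the order of $Z$ to $\lambda^{-1} Z$. The two orders agree on $Z \cap \lambda^{-1} Z = E$, so they have a common extension to $Z^* = Z \cup \lambda^{-1} Z$. Take $\bar x' \equiv_C \bar x$ standard over $(Z^*, C)$. By Lemma \ref{l: standard}\ref{i: un} and \ref{i: res}, we have $\bar x' = v \bar x$ for some $v \in G_{(Z)}$, and $\bar x'$ is standard over $(\lambda^{-1} Z, C \cap E)$. Now apply $\lambda$.
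\end{proof}

\begin{lem} \label{l: eight}
Let $E_1, \dots, E_8$ be subsets of a finite set $Z \sub M$, any two of which have intersection $F$, and let $\lambda_i$ displace $Z$ over $E_i$. Let $f \in G_{(F)}$ and $A \cup fA \sub Z$. Then there are $v_1, \dots, v_8 \in G_{(Z)}$ such that $\lambda_8^{v_8} \cdots \lambda_1^{v_1}$ agrees with $f$ on $A$.
\end{lem}
\begin{proof}
Put $V = G_{(Z)}$ and order $Z$. Let $\bar x$ enumerate $A \setminus F$, and put $\bar y = f \bar x$.

The entries of $\lambda_1 \bar x$ that lie in $Z$ belong to $E_1 \setminus F \sub Z \setminus E_2$, so they are not in $\lambda_2^{-1} Z$. Some $v \in V$ moves the other entries off $\lambda_2^{-1} Z$. Then $\lambda_2 v \lambda_1 \bar x$ is disjoint from $Z$, so it is standard over $(Z,Z)$. Two applications of Lemma \ref{l: step} now give an element of $\lambda_4 V \lambda_3 V \lambda_2 V \lambda_1$ taking $\bar x$ to a tuple that is standard over $(Z, E_3 \cap E_4) = (Z,F)$. In the same way, an element of $\lambda_5^{-1} V \lambda_6^{-1} V \lambda_7^{-1} V \lambda_8^{-1}$ takes $\bar y$ to a tuple that is standard over $(Z,F)$.

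All the elements used fix $F$ pointwise. So by Lemma \ref{l: standard}\ref{i: un} the two standard tuples lie in the same $V$-orbit. Hence there are $u_1, \dots, u_7 \in V$ with $\lambda_8 u_7 \lambda_7 \cdots u_1 \lambda_1 \bar x = \bar y$. Put $v_1 = 1$ and $v_{i+1} = u_i v_i$. Then
\[ \lambda_8 u_7 \lambda_7 \cdots u_1 \lambda_1 = v_8 \, \lambda_8^{v_8} \cdots \lambda_1^{v_1}. \]
As $v_8$ fixes $\bar y$, the product $\lambda_8^{v_8} \cdots \lambda_1^{v_1}$ takes $\bar x$ to $\bar y$. It also fixes $F$ pointwise.
\end{proof}

\begin{defn}
Let $X$ be a non-empty Polish space. A continuous map $\psi : X \to G$ is \emph{flexible} if, for each open $O \sub X$, each $x \in O$ and each finite $F \sub M$, there is a finite $E \supseteq F$ with the following property: for every finite $Z \supseteq E$, some element of $\psi(x)^{-1} \psi(O)$ displaces $Z$ over $E$.
\end{defn}

We use Pettis's theorem in the following form: if $S$ is a non-meagre analytic subset of a Polish group, then $S^{-1} S$ is a neighbourhood of the identity \cite[Theorems 9.9 and 21.6]{Kec95}.

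\begin{prop} \label{p: flexible}
Let $\psi : X \to G$ be flexible. There is $\bar a \in G^8$ such that the map
\[ \Psi : X^8 \to G, \qquad \Psi(x_1, \dots, x_8) = \psi(x_8)^{a_8} \cdots \psi(x_1)^{a_1} \]
has the following property: for every non-empty open $O \sub X^8$, the set $\Psi(O)^{-1} \Psi(O)$ is a neighbourhood of the identity.
\end{prop}
\begin{proof}
Fix a non-empty open box $O = O_1 \times \dots \times O_8$ and points $x_i \in O_i$. Put $\Lambda_i = \psi(x_i)^{-1} \psi(O_i)$, and for $\bar b \in G^8$ put $\Lambda(\bar b) = \Lambda_8^{b_8} \cdots \Lambda_1^{b_1}$.

\medskip

\emph{Claim. The set $\Lambda(\bar b)$ is somewhere dense for comeagre many $\bar b$.}

It suffices to show that every basic open set $U = \prod_i c_i G_{(F)}$, with $F$ finite, has a non-empty open subset in which such $\bar b$ are comeagre. Let $E'_i \supseteq c_i F$ be given by flexibility for $O_i$, $x_i$ and $c_i F$. After multiplying each $c_i$ on the right by an element of $G_{(F)}$, we may assume that any two of the sets $E_i = c_i^{-1} E'_i$ have intersection $F$. Put $U' = \prod_i c_i G_{(E_i)} \sub U$.

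For $f \in G_{(F)}$ and finite $A \sub M$, let $U_{f,A}$ be the set of $\bar b \in U'$ such that some element of $\Lambda(\bar b)$ agrees with $f$ on $A$. This set is open. To see that it is dense in $U'$, let $\bar b \in U'$ and let $Z$ be any finite set containing $A$, $fA$ and all the $E_i$. As $b_i E_i = E'_i$, some $\mu_i \in \Lambda_i$ displaces $b_i Z$ over $b_i E_i$. Then $\mu_i^{b_i}$ displaces $Z$ over $E_i$. By Lemma \ref{l: eight} there are $v_i \in G_{(Z)}$ with $(b_1 v_1, \dots, b_8 v_8) \in U_{f,A}$. Since $Z$ can be arbitrarily large, this proves density.

There are only countably many sets $U_{f,A}$. For $\bar b$ in their intersection, the closure of $\Lambda(\bar b)$ contains $G_{(F)}$. This proves the claim.

\medskip

Given $\bar a \in G^8$, put $g_i = \psi(x_i)^{a_i}$ and $b_i = a_i g_{i-1} \cdots g_1$. The map $\bar a \mapsto \bar b$ is a homeomorphism of $G^8$, since $a_1, \dots, a_8$ can be recovered continuously in turn. Also
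\[ \Psi(O) = g_8 \Lambda_8^{a_8} \cdots g_1 \Lambda_1^{a_1} = g_8 \cdots g_1 \, \Lambda(\bar b). \]
So $\Psi(O)$ is somewhere dense for comeagre many $\bar a$. As $X^8$ has a countable base of boxes, we can fix $\bar a$ such that the image of every non-empty open set is somewhere dense.

Each such image $\Psi(O)$ is then non-meagre. Indeed, if it were covered by countably many closed nowhere dense sets, then by Baire's theorem the preimage of one of them would have non-empty interior. As $\Psi(O)$ is analytic, Pettis's theorem finishes the proof.
\end{proof}

\section{Simplicity and the small index property} \label{s: groups}

\subsection{Conjugacy classes}

\begin{lem} \label{l: class}
For $1 \neq g \in G$, the map $G \to G$, $a \mapsto g^a$, is flexible.
\end{lem}
\begin{proof}
Let $a \in O$, with $O$ open, and let $F$ be finite. Enlarge $F$ so that $a G_{(F)} \sub O$. Put $h = g^a$ and $E = F \cup (hF \cap h^{-1} F)$. Then
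\begin{equation} \label{e: gaps}
hE \cap h^{-1} E \sub E.
\end{equation}
Indeed, suppose that $hx, h^{-1} x \in E$. If both points are in $F$, then $x \in E$. If one of them is in $hF \cap h^{-1} F$, then $x \in F$.

Put $B = E \cup hE$, and let $Z \supseteq E$ be finite. It is enough to find $v \in G_{(B)}$ with $h^v(Z \setminus E) \cap hZ = \emp$. For then $av \in O$, and $h^{-1} h^v = (g^a)^{-1} g^{av}$ displaces $Z$ over $E$.

We choose the images of the points of $Z \setminus B$ under an element $u \in G_{(B)}$ one at a time. If $B'$ consists of $B$ and the images chosen so far, then by Lemma \ref{l: moves} we can take the next image to be moved by $h$ and to lie outside $hB' \cup h^{-1} B'$. The set $Y = u(Z \setminus B)$ then satisfies $hY \cap (B \cup Y) = \emp$ and $hB \cap Y = \emp$.

For $x \in B \setminus E$ we have $hx \notin hE$, and $hx \notin E$ by (\ref{e: gaps}), so $hx \notin B \cup Y$. As $u(Z \setminus E) \sub Y \cup (B \setminus E)$, it follows that $h^u(Z \setminus E)$ is disjoint from $u^{-1}(B \cup Y) = B \cup Z$. Choose $u' \in G_{(B \cup Z)}$ such that $(u')^{-1}$ moves $h^u(Z \setminus E)$ off $hZ$. Then $v = uu'$ is as required.
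\end{proof}

\subsection{An action of \texorpdfstring{$\Aut(\Q,<)$}{Aut(Q,<)}}

Put $K = \Aut(\Q,<)$. The next construction is a tower of one-point extensions in the style of Kat\v{e}tov (compare \cite{BM13}). It is slowed down so that each finite set of rationals supports only finitely many points.

\begin{lem} \label{l: Q}
There is a flexible continuous homomorphism $\rho : K \to G$.
\end{lem}
\begin{proof}
We build a chain $\emp = N_0 \sub N_1 \sub \cdots$ of countable $\mc{P}$-free hypertournaments, each with an action of $K$ and a $K$-invariant linear order. Each point of $N_n \setminus N_{n-1}$ is assigned an $n$-element subset of $\Q$, its \emph{support}. The assignment is $K$-equivariant and finite-to-one, and each point is fixed by the pointwise stabiliser of its support.

Suppose that $N_{n-1}$ is given. For each $n$-set $S \sub \Q$, let $B_S$ be the finite set of points of $N_{n-1}$ whose supports lie in $S$. For each $\mc{P}$-free one-point extension $p$ of $B_S$, taken up to isomorphism over $B_S$, add a point $(S,p)$ with support $S$. The group $K$ acts on the new points by transport of structure. It is transitive on $n$-sets, and the setwise stabiliser of $S$ fixes $S$, $B_S$ and all the points $(S,p)$ pointwise. So we can extend the order invariantly: put the new points above the old ones, compare them lexicographically by support, and break ties by an order chosen for one support and transported to the others.

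Let $Y$ be a $k$-set containing a new point, and let $v = (S,p)$ be its largest point. If $Y \sub B_S \cup \{v\}$, orient $Y$ according to $p$. Otherwise let $u$ be the largest point of $Y \setminus (B_S \cup \{v\})$, let $\bar w$ list the rest of $Y$ in increasing order, and put $\delta(\bar w, u, v) = 0$. This defines $N_n$, and the orientation is $K$-invariant. A finite set with largest point $v = (S,p)$ either lies in $B_S \cup \{v\}$ or has a straight pair $(u,v)$. So $N_n$ is $\mc{P}$-free.

Every finite subset of $N = \bigcup_n N_n$ lies in some $B_S$. By strong amalgamation, each of its $\mc{P}$-free one-point extensions is therefore realised in $N$. So we may identify $N$ with $M$. The action gives a homomorphism $\rho : K \to G$, which is continuous because supports are finite.

Let $\kappa \in O$, with $O \sub K$ open, and let $F \sub M$ be finite. Choose a finite $S \sub \Q$ such that $\kappa K_{(S)} \sub O$ and the finite set $E$ of points with support in $S$ contains $F$. Given a finite $Z \supseteq E$, let $T \supseteq S$ be finite and contain the supports of all points of $Z$. Take $\mu \in K_{(S)}$ with $T \cap \mu T = S$. Then $\rho(\mu) = \rho(\kappa)^{-1} \rho(\kappa \mu)$ displaces $Z$ over $E$.
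\end{proof}

\subsection{Proof of Theorem \ref{t: groups}}

We use two known results about $K$.

\begin{fact} \label{f: Q}
Every subgroup of $K$ of index less than $2^{\aleph_0}$ is open \cite{Tru89}. Every homomorphism from $K$ to a separable topological group is continuous \cite{RS07}.
\end{fact}

\begin{proof}[Proof of Theorem \ref{t: groups}]
\ref{i: simple}: Let $g \neq 1$. By Lemma \ref{l: class} and Proposition \ref{p: flexible}, the normal closure of $g$ contains a neighbourhood of the identity. By Lemma \ref{l: open} it is $G$.

For the next two parts, let $\bar a$ and $\Psi : K^8 \to G$ be given by Proposition \ref{p: flexible} for the map $\rho$ of Lemma \ref{l: Q}.

\ref{i: sip}: Each subgroup $O_i = \{\kappa \in K \mid \rho(\kappa)^{a_i} \in H\}$ has index less than $2^{\aleph_0}$, so is open by Fact \ref{f: Q}. As $\Psi(O_1 \times \dots \times O_8) \sub H$, the subgroup $H$ is open. Now apply Lemma \ref{l: open}.

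\ref{i: ac}: Let $\varphi : G \to L$ be a homomorphism, with $L$ separable. By Fact \ref{f: Q} each map $\kappa \mapsto \varphi(\rho(\kappa)^{a_i})$ is continuous, and hence so is $\varphi \circ \Psi$. Given a neighbourhood $W$ of the identity in $L$, choose an open neighbourhood $W_0$ of the identity with $W_0^{-1} W_0 \sub W$. The set $O = (\varphi \circ \Psi)^{-1}(W_0)$ is open and non-empty, and $\varphi$ maps the identity neighbourhood $\Psi(O)^{-1} \Psi(O)$ into $W$.

\ref{i: rec}: We follow the usual argument from the strong small index property (see \cite{PS19}). For finite $D$, all orbits of $G_{(D)}$ outside $D$ are infinite. So by \ref{i: sip}, the groups $G_{(D)}$ are exactly the subgroups of countable index which have no proper subgroup of finite index. The point stabilisers are the maximal ones among those different from $G$, and distinct points have distinct stabilisers. The same holds for $M'$. Hence any isomorphism $G \to \Aut(M')$ is conjugation by a bijection $M \to M'$.

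The group $G$ is transitive on $(M)^j$ for $j < k$, and its orbits on $(M)^k$ are $\delta^{-1}(0)$ and $\delta^{-1}(1)$. So the arities agree, and the bijection is an isomorphism from $M$ or $M^\op$ to $M'$. The converse holds as $\Aut(M^\op) = G$.
\end{proof}

\begin{rem} \label{r: even}
The structures of Example \ref{e: even} also have automatic continuity and the small index property (subgroups of index less than $2^{\aleph_0}$ are open). Both properties pass up from an open subgroup, so it suffices to consider a point stabiliser. For the circular order this is $K$. An even $k$-hypertournament is determined by its link $\delta(a, \cdot)$ at a vertex $a$, through the formula $\delta(\bar x) = \sum_i \delta(a, \hat x_i)$, and every $(k-1)$-hypertournament is such a link. So in the Fra\"iss\'e limit the stabiliser of $a$ is the automorphism group of the generic $(k-1)$-hypertournament, and Theorem \ref{t: groups} applies to it.
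\end{rem}

\section{A rigid family of hypertournaments} \label{s: rigid}

From now on $k \geq 3$. Put $e = 2^{k+2}$ and $c = 3ke$.

\subsection{Stacks and rules}

Naming finitely many points of a $k$-hypertournament produces hypertournaments of all lower arities. The next definition records these, together with the ways of defining a new $k$-hypertournament from them.

\begin{defn}
A \emph{stack} is a finite set $X$ with a direction map $\delta_j : (X)^j \to \Z/2\Z$ for each $2 \leq j \leq k$. The \emph{linear} stack of a linear order has $\delta_j = 0$ on all increasing tuples, for all $j$.

A \emph{rule} $f$ assigns to each stack $Y$ of size $k$ a $k$-hypertournament $f(Y)$ on the same set, in such a way that each isomorphism of stacks $Y \to Y'$ is an isomorphism $f(Y) \to f(Y')$. For any stack $X$, we write $f(X)$ for the $k$-hypertournament on $X$ which induces $f(Y)$ on each $k$-subset $Y$.
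\end{defn}

One rule is $Y \mapsto (Y, \delta_k)$. For any rule $f$ and any linear stack $X$, the direction map of $f(X)$ is constant on increasing tuples.

\begin{defn}
In a $k$-hypertournament, a $(k-1)$-set $W$ \emph{separates} distinct points $u, v \notin W$ if $\delta(\bar w, u) \neq \delta(\bar w, v)$ for an enumeration $\bar w$ of $W$. The hypertournament is \emph{$r$-separated} if any two of its points are separated by each of $r+1$ pairwise disjoint sets.

A stack $X$ is \emph{$r$-tame} if each $Y \sub X$ with $2 \leq |Y| \leq r$ contains distinct points $u,v$ and a set $S \sub Y \setminus \{u,v\}$ with $|S| \leq c$ such that $\delta_j(\bar w, u) = \delta_j(\bar w, v)$ for all $2 \leq j \leq k$ and all $(j-1)$-tuples $\bar w$ in $Y \setminus (S \cup \{u,v\})$.
\end{defn}

The sign count in the next proof is the one used in \cite{Kon26} to describe hypertournaments on $k+1$ vertices.

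\begin{lem} \label{l: witness}
Let $W = \{w_0, \dots, w_{k-2}\}$. Suppose that the direction map of a $k$-hypertournament on $W \cup \{u,v\}$ is constant on the increasing tuples of the order
\begin{equation} \label{e: order}
w_0 < u < w_1 < v < w_2 < \dots < w_{k-2}.
\end{equation}
Then $W$ separates $u$ and $v$, and the pair $(u,v)$ is not straight.
\end{lem}
\begin{proof}
The first assertion holds because exactly one point of $W$ lies between $u$ and $v$.

For $w \in W$, take any enumeration $\bar z$ of $W \setminus \{w\}$. Let $s(w)$ be the sum of $\delta(\bar z, u, v)$ and the parity of $(\bar z, w)$ as a rearrangement of $(w_0, \dots, w_{k-2})$. This does not depend on $\bar z$. If $(u,v)$ is straight with respect to some order on $W$, then $s$ alternates along that order, so the sizes of its two fibres differ by at most one.

However, $\delta(\hat w_i, u, v)$ takes one value for $i = 1$ and the other value for all $i \neq 1$. So one fibre of $s$ consists of $w_1$ and all the $w_i$ with $i$ even. It is larger than the other fibre by at least two.
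\end{proof}

We now make a random perturbation which is sparse on small sets but visible at every pair, in the manner of Erd\H{o}s \cite{Erd59}.

\begin{lem} \label{l: random}
For each $r$ there is an $r$-tame stack $X$ such that, for every rule $f$, the hypertournament $f(X)$ is pair-cancelling and $r$-separated.
\end{lem}
\begin{proof}
Let $n$ be large, and put $q = n^{-1/e} \leq 1/2$. Start with the linear stack on $X = \{0, \dots, n-1\}$. For each $2 \leq j \leq k$, reverse $\delta_j$ on each $j$-set with probability $q$, all choices being independent. We show that both requirements hold with probability tending to $1$ as $n \to \infty$.

For each $m \leq r$, the probability that some $m$-set contains more than $em$ reversed sets is $O(n^m q^{em+1}) = O(q)$. Suppose that this happens for no $m \leq r$, and let $Y \sub X$ have size $m$, where $2 \leq m \leq r$. Choose $\lfloor m/2 \rfloor \geq m/3$ disjoint pairs of points consecutive in $Y$. Each reversed subset of $Y$ meets at most $k$ of these pairs, so some pair $\{u,v\}$ meets at most $3ke = c$ reversed subsets of $Y$. Form $S$ by choosing a point outside $\{u,v\}$ from each of these reversed sets other than $\{u,v\}$ itself. For a non-empty tuple $\bar w$ in $Y \setminus (S \cup \{u,v\})$, neither $\bar w u$ nor $\bar w v$ is reversed, and no entry of $\bar w$ lies between $u$ and $v$. So $X$ is $r$-tame.

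Now fix a pair of points and condition on $\delta_2$ on this pair. Name the points $u, v$ so that $\delta_2(u,v) = 0$. Fix $\lfloor (n-2)/(k-1) \rfloor$ pairwise disjoint enumerated $(k-1)$-sets $W$ avoiding $u$ and $v$. Call $W$ \emph{good} if the stack on $W \cup \{u,v\}$ is the linear stack of the order (\ref{e: order}). This prescribes fewer than $2^{k+1} = e/2$ of the random choices, so it has probability at least $q^{e/2} = n^{-1/2}$. These events are independent for different $W$. Dividing the sets $W$ into $r+1$ nearly equal groups, we see that the probability of having at most $r$ good sets is at most $(r+1)\exp(-\gamma \sqrt{n})$, for some $\gamma = \gamma(k,r) > 0$.

Summing over all pairs, with probability tending to $1$ every pair has at least $r+1$ good sets. A pair which is straight in a hypertournament is straight in every subset containing it. So Lemma \ref{l: witness} shows that every $f(X)$ is pair-cancelling and $r$-separated.
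\end{proof}

\subsection{Realising stacks over finite sets}

\begin{defn}
Choose stacks $X_0, X_1, \dots$ recursively, obtaining $X_n$ from Lemma \ref{l: random} with
\[ r = r_n := \max\{c, |X_0|, \dots, |X_{n-1}|\}. \]
Let $\mc{P}_n$ be the set of all hypertournaments $f(X_n)$, where $f$ is a rule. For $I \sub \N$, put $\mc{P}_I = \bigcup_{n \in I} \mc{P}_n$ and $M_I = M(\mc{P}_I)$.
\end{defn}

\begin{defn}
Let $D \sub M_I$ be finite and linearly ordered, let $x \in M_I \setminus D$, and let $X$ be a stack disjoint from $D$. We define a $k$-hypertournament $D *_x X$ on $D \cup X$ as follows. For each $y \in X$, the set $D \cup \{y\}$ is a copy of $D \cup \{x\}$ over $D$. For $2 \leq j \leq k$, each increasing $(k-j)$-tuple $\bar d$ in $D$ and each $\bar y \in (X)^j$, we put $\delta(\bar d, \bar y) = \delta_j(\bar y)$.
\end{defn}

\begin{lem} \label{l: realise}
If $n \notin I$, then $D *_x X_n$ is $\mc{P}_I$-free for all $D$ and $x$ as above.
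\end{lem}
\begin{proof}
Suppose that a substructure $P$ is isomorphic to a member of $\mc{P}_m$, where $m \in I$. Then $m \neq n$, and $P$ is $r_m$-separated. Put $Y = P \cap X_n$. We have $|Y| \geq 2$, as otherwise $P$ embeds in $M_I$.

Suppose that $m > n$. No subset of $D$ separates two points of $Y$. So two such points are separated by at most $|Y| \leq r_m$ pairwise disjoint subsets of $P$, a contradiction.

Suppose that $m < n$. Then $|Y| \leq |X_m| \leq r_n$, so tameness gives $u, v$ and $S$ in $Y$. By the definition of $D *_x X_n$, every subset of $P$ separating $u$ and $v$ meets $S$. As $|S| \leq c \leq r_m$, this is again a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{prop} \label{p: action}
Let $n \notin I$. Then every action of $\Aut(M_I)$ by automorphisms on a countable $\mc{P}_n$-free $k$-hypertournament $T$ is trivial.
\end{prop}
\begin{proof}
Put $G = \Aut(M_I)$, and suppose that the stabiliser $H$ of some $t \in T$ is a proper subgroup. It has countable index, so by Theorem \ref{t: groups}\ref{i: sip} there is a finite set $D^+$ with $G_{(D^+)} \leq H \leq G_{\{D^+\}}$. As $H \neq G$, we can pick $x \in D^+$. Put $D = D^+ \setminus \{x\}$ and $\Omega = G_{(D)} x$.

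An element of $G_{(D)}$ fixes $t$ if and only if it fixes $x$. So $gx \mapsto gt$, for $g \in G_{(D)}$, is a well-defined $G_{(D)}$-equivariant injection $\Omega \to T$. Pulling back along it gives a $G_{(D)}$-invariant $\mc{P}_n$-free hypertournament $(\Omega, \delta')$.

Order $D$. By Lemma \ref{l: realise} we can embed $D *_x X_n$ in $M_I$ over $D$, and so regard $X_n$ as a subset of $\Omega$. Any isomorphism between substacks of $X_n$, extended by the identity on $D$, is an isomorphism between substructures of $M_I$. It therefore extends to an element of $G_{(D)}$, and so preserves $\delta'$. Hence $\delta'$ defines a rule on those stacks of size $k$ that embed in $X_n$. Extend it to a rule $f$ by using $\delta_k$ on all other stacks of size $k$. Then $(X_n, \delta') = f(X_n) \in \mc{P}_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
Each $M_I$ is a countably infinite ultrahomogeneous $k$-hypertournament, and $\Aut(M_I)$ is simple by Theorem \ref{t: groups}\ref{i: simple}. Suppose that $n \in J \setminus I$. Then $M_J$ is $\mc{P}_n$-free, so by Proposition \ref{p: action} every homomorphism $\Aut(M_I) \to \Aut(M_J)$ is trivial. Finally, the sets $\{2n \mid n \in S\} \cup \{2n+1 \mid n \notin S\}$, for $S \sub \N$, are $2^{\aleph_0}$ pairwise incomparable subsets of $\N$.
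\end{proof}

\begin{thebibliography}{BSWY26}

\bibitem[BM13]{BM13} D. Bilge and J. Melleray. Elements of finite order in automorphism groups of homogeneous structures. \emph{Contrib. Discrete Math.} 8 (2013), 88--119.

\bibitem[BS06]{BS06} G. M. Bergman and S. Shelah. Closed subgroups of the infinite symmetric group. \emph{Algebra Universalis} 55 (2006), 137--173.

\bibitem[BSWY26]{BSWY26} T. Bernert, R. Sullivan, J. Winkel and S. Yang. Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers. arXiv:2603.27890, 2026.

\bibitem[Che22]{Che22} G. Cherlin. \emph{Homogeneous Ordered Graphs, Metrically Homogeneous Graphs, and Beyond}, Volume II. Cambridge University Press, 2022.

\bibitem[CHKN21]{CHKN21} G. Cherlin, J. Hubi\v{c}ka, M. Kone\v{c}n\'y and J. Ne\v{s}et\v{r}il. Ramsey expansions of 3-hypertournaments. arXiv:2105.12368, 2021.

\bibitem[Erd59]{Erd59} P. Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.

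\bibitem[Her98]{Her98} B. Herwig. Extending partial isomorphisms for the small index property of many $\omega$-categorical structures. \emph{Israel J. Math.} 107 (1998), 93--123.

\bibitem[HHLS93]{HHLS93} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah. The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph. \emph{J. London Math. Soc.} 48 (1993), 204--218.

\bibitem[Kec95]{Kec95} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kon26]{Kon26} M. Kone\v{c}n\'y. On homogeneous hypertournaments. arXiv:2611.20784, 2026.

\bibitem[KR07]{KR07} A. S. Kechris and C. Rosendal. Turbulence, amalgamation, and generic automorphisms of homogeneous structures. \emph{Proc. London Math. Soc.} 94 (2007), 302--350.

\bibitem[Las92]{Las92} D. Lascar. Les automorphismes d'un ensemble fortement minimal. \emph{J. Symbolic Logic} 57 (1992), 238--251.

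\bibitem[MT11]{MT11} D. Macpherson and K. Tent. Simplicity of some automorphism groups. \emph{J. Algebra} 342 (2011), 40--52.

\bibitem[PS19]{PS19} G. Paolini and S. Shelah. Reconstructing structures with the strong small index property up to bi-definability. \emph{Fund. Math.} 247 (2019), 25--35.

\bibitem[RS07]{RS07} C. Rosendal and S. Solecki. Automatic continuity of homomorphisms and fixed points on metric compacta. \emph{Israel J. Math.} 162 (2007), 349--371.

\bibitem[Rub94]{Rub94} M. Rubin. On the reconstruction of $\aleph_0$-categorical structures from their automorphism groups. \emph{Proc. London Math. Soc.} 69 (1994), 225--249.

\bibitem[Sul26]{Sul26} R. Sullivan. Ultrahomogeneous hypertournaments. arXiv:2611.07292, 2026.

\bibitem[Tru89]{Tru89} J. K. Truss. Infinite permutation groups II. Subgroups of small index. \emph{J. Algebra} 120 (1989), 494--515.

\bibitem[TZ13]{TZ13} K. Tent and M. Ziegler. On the isometry group of the Urysohn space. \emph{J. London Math. Soc.} 87 (2013), 289--303.

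\end{thebibliography}

\end{document}
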